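\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\D{\mathbb{D}}
\newcommand\bA{\mathbf{A}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Sscr{\mathscr{S}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\oX{\overline X}
\newcommand\wX{\widehat X}
\newcommand\wt{\widetilde}
\newcommand\rad{\operatorname{rad}}

\begin{document}

\title[Minimal surfaces with symmetries: a short proof]{A short proof of the Calabi--Yau and Sullivan theorems for minimal surfaces with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

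\begin{abstract}
Let a finite group act on a bordered Riemann surface $X$ and, orthogonally, on $\R^n$ with $n\ge3$. Alarc\'on and Forstneri\v c recently proved that, under a necessary condition on the stabilisers, $X$ admits equivariant conformal minimal immersions which are proper in $\R^n$, complete and bounded, or complete and proper in a ball. We give a short proof of these theorems from classical function theory. It rests on one explicit deformation: the Weierstrass form is reflected in a hyperplane which oscillates with a high power of an Ahlfors function. This replaces the exposing of boundary points, the Riemann--Hilbert problem on boundary discs, and the gluing of sprays. No Oka theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Calabi conjectured that a complete minimal surface in $\R^3$ is unbounded, and Sullivan that a properly immersed one of finite topology is parabolic. Counterexamples were found by Nadirashvili \cite{Nad}, after work of Jorge and Xavier \cite{JX}, and by Morales \cite{Mor}. It later turned out that the conformal structure of such examples can be prescribed \cite{AL,AF15,ADFL}; see \cite{AFL} for an account. Alarc\'on and Forstneri\v c \cite{AF26} have now shown that a finite group of symmetries can be prescribed as well. The aim of this paper is a short proof of their three main results, stated below as Theorems \ref{th:proper}, \ref{th:complete} and \ref{th:ball}.

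Throughout, $X$ is the interior of a compact connected Riemann surface $\oX$ with nonempty smooth boundary $bX$. A finite group $G$ acts effectively on $X$ by holomorphic automorphisms and acts orthogonally on $\R^n$, where $n\ge3$. A map $F$ is \emph{equivariant} if $F(gx)=gF(x)$ for all $g\in G$. It is \emph{nondegenerate} if its image lies in no affine hyperplane, and \emph{nonflat} if its image lies in no affine $2$-plane. An immersion is \emph{complete} if it maps divergent paths to paths of infinite length. Differentiating an equivariant conformal immersion gives the following necessary condition for its existence.
\begin{enumerate}
\item[$(*)$] Whenever the stabiliser $G_x$ of a point $x\in X$ is nontrivial, there is a $G_x$-equivariant conformal linear embedding $T_xX\to\R^n$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.3]{AF26}}]\label{th:proper}
If $(*)$ holds, then $X$ admits a proper nondegenerate equivariant conformal minimal immersion into $\R^n$.
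\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{AF26}}]\label{th:complete}
If $(*)$ holds, then some continuous equivariant map $\oX\to\R^n$ restricts on $X$ to a complete nondegenerate conformal minimal immersion. Every nonflat equivariant conformal minimal immersion $\oX\to\R^n$ of class $\Cscr^1$ is a uniform limit on $\oX$ of such maps.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{AF26}}]\label{th:ball}
Let $\B$ be the open unit ball of $\R^n$. If $(*)$ holds, then some continuous equivariant map $\oX\to\overline\B$ restricts to a complete proper nondegenerate conformal minimal immersion $X\to\B$.
\end{theorem}

In \cite{AF26} it is also assumed that $G$ acts freely on $bX$. This holds automatically; see Subsection \ref{ss:Ahlfors}. The flux and the analogous results for null curves are discussed in Remarks \ref{rem:flux} and \ref{rem:null}.

The proof in \cite{AF26} adapts the method of \cite{ADFL}. The boundary is cut into short arcs. Their endpoints are dealt with by attaching curves to the surface, approximating, and exposing boundary points. Along the arcs one solves Riemann--Hilbert problems on small discs, and the solutions are glued as sprays of sections of a ramified fibration over $X/G$. The initial immersion and the approximation theorem come from \cite{F24} and depend on an Oka principle.

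We use a single formula instead. Let $\zeta$ be a nonconstant invariant holomorphic function with $|\zeta|=1$ on $bX$, and let $\phi=2\partial F$. For \emph{any} vector $v\in\C^n$, the form $(v\cdot v)\phi-2(v\cdot\phi)v$ is again null. Take $v=c+\sqrt{2N}\zeta^Nw$ with $c\cdot\phi=0$, and divide by $c\cdot c$. The result has the shape
\[
\phi+\sqrt{2N}\,\zeta^N\beta+a\,d(\zeta^{2N}).
\]
The integral of the middle term tends to zero as $N\to\infty$, so $F$ becomes nearly $F+\Re(a\zeta^{2N})$. The formula is global and commutes with $G$, hence there is nothing to glue. The vector $a$ can be kept nonzero along the whole boundary, hence all divergent paths are lengthened at once and no points have to be exposed.

Several ingredients are due to others. Perturbations of size $\sqrt N z^N$ were introduced by Alarc\'on and Forstneri\v c \cite[Sect.~3.1]{AF15} for the spinor data of a disc in dimension three, and were developed in \cite[Sect.~3]{ADFL}. The closest work to ours is that of M{\o}ller \cite[Sects.~1 and 6]{Mol}. He reproves Nadirashvili's theorem on the disc in $\R^3$ by a spinor perturbation whose direction varies along the entire circle, estimating lengths directly in an annulus of width of order $1/N$. We estimate lengths in the same way. Moving orthogonally to the position vector is Nadirashvili's idea \cite{Nad}. The statements of our two main lemmas and the final recursion follow \cite{ADFL,AF26}, and Lemma \ref{lem:periods} is a version of the period domination of \cite[Lemma 5.1]{AF14}. What we add is the use of reflections and of an Ahlfors function, which handles all $X$, $G$ and $n$ together; a way around an orientation obstruction caused by the group (Remark \ref{rem:B}); and an elementary construction of the initial immersion.

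Section \ref{sec:prelim} collects the classical facts that we need and constructs the initial immersion. The deformation is carried out in Section \ref{sec:tool}. It yields a properness lemma and a completeness lemma in Section \ref{sec:lemmas}, and the theorems follow in Section \ref{sec:proof}.

\section{Preliminaries and the initial immersion}\label{sec:prelim}

\subsection{The Ahlfors function}\label{ss:Ahlfors}
We regard $\oX$ as one half of its Schottky double $\wX$, a compact Riemann surface. The action of $G$ extends to $\wX$ by reflection. An element $g\ne1$ fixing a point of $bX$ would act on the tangent plane there as a nontrivial rotation preserving a half-plane, which is impossible. So $G$ acts freely on $bX$, and $bX/G$ is a finite union of circles. The \emph{average} of a map or form $u$ with values in a representation of $G$ is the equivariant map or form $|G|^{-1}\sum_g g^{-1}(g^*u)$.

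By a theorem of Ahlfors \cite{Ahl}, there is a nonconstant holomorphic function on $\oX$ which has modulus one on $bX$. Let $\zeta$ be the product of its $G$-translates. It extends by reflection to an invariant meromorphic function on $\wX$ such that
\[
X=\{|\zeta|<1\},\qquad bX=\{|\zeta|=1\},\qquad d\zeta\ne0\ \text{ on } bX .
\]
Fix $r_0>1$ such that $\zeta$ has no critical points in $R\setminus X$, where $R=\{|\zeta|<r_0\}$. Choose a simple polygonal arc $T$ in the unit disc $\D$ through all critical values of $\zeta|_X$, and put $\Gamma=\zeta^{-1}(T)$. Over the annulus $\D\setminus T$ the map $\zeta$ is an unbranched covering. Hence $\Gamma$ is an invariant finite graph, it is a deformation retract of $X$, and it has no holes in $R$. (A \emph{hole} is a relatively compact component of the complement.)

We use the Bishop--Mergelyan theorem \cite{Bis}, \cite[Theorem 5]{FFW} in the following form. \emph{Let $E$ be a compact set with empty interior and finitely many holes in a Riemann surface. Then every continuous function on $E$ is a uniform limit of meromorphic functions on the surface without poles on $E$. If the surface is open and $E$ has no holes, then holomorphic functions suffice.} By averaging, equivariant maps have equivariant approximants.

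\subsection{Null forms and reflections}
Write $u\cdot v=\sum u_iv_i$ for $u,v\in\C^n$, and let $\bA=\{v\in\C^n:v\cdot v=0\}$ be the null quadric. Note that
\begin{equation}\label{eq:norm}
|\Re(zv)|=|z||v|/\sqrt2\qquad(v\in\bA,\ z\in\C).
\end{equation}
By a \emph{null form} we mean an equivariant $(1,0)$-form with values in $\bA\setminus\{0\}$ which is continuous on $\oX$ and holomorphic on $X$. It is \emph{nonflat} if its values do not lie in a complex line, and \emph{full} if they span $\C^n$.

Let $\Fscr$ be the set of nonflat equivariant conformal minimal immersions $\oX\to\R^n$ of class $\Cscr^1$. For $F\in\Fscr$ the form $2\partial F$ is a nonflat null form, and the imaginary parts of its periods are the \emph{flux} of $F$. Conversely, if the real part of a full null form is exact, then the average of a primitive of this real part is a nondegenerate element of $\Fscr$.

For $w,f\in\C^n$ put
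\[
\sigma_wf=(w\cdot w)f-2(w\cdot f)w .
\]
If $w\cdot w\neq0$, this is a multiple of the reflection of $f$ in the hyperplane $w^\perp$. Clearly $\sigma_{gw}(gf)=g\sigma_wf$ for $g\in G$.

\begin{lemma}\label{lem:reflect}
\begin{enumerate}[\rm (a)]
\item If $f\in\bA$, then $\sigma_wf\in\bA$ and $f\cdot\sigma_wf=-2(w\cdot f)^2$.
\item If $f_1,\dots,f_n\in\bA\setminus\{0\}$, then $\sigma_{w_1}f_1,\dots,\sigma_{w_n}f_n$ is a basis of $\C^n$ for a dense open set of $(w_1,\dots,w_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by expanding. The quadric $\bA$ is irreducible and lies in no hyperplane, so there is a basis $w_1,\dots,w_n\in\bA$ with $w_i\cdot f_i\ne0$. For this choice $\sigma_{w_i}f_i=-2(w_i\cdot f_i)w_i$. Thus the determinant of the vectors in (b) is a nonzero polynomial.
\end{proof}

\subsection{Periods}
The class $[\omega]\in H:=H^1(X,\C^n)$ of a closed form is determined by its integrals over the edges of $\Gamma$. Classes of equivariant forms lie in the subspace $H^G$ fixed by all the operators $g^{-1}g^*$. Let $G$ act on the space $\mathfrak{so}_n$ of complex skew-symmetric matrices by conjugation. If $S:R\to\mathfrak{so}_n$ is holomorphic and equivariant and $\phi$ is a null form, then $e^S\phi$ is a null form.

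\begin{lemma}\label{lem:periods}
For every nonflat null form $\phi$ there is a finite dimensional space $\Sscr$ of equivariant holomorphic maps $R\to\mathfrak{so}_n$ such that $S\mapsto[S\phi]$ is an isomorphism $\Sscr\to H^G$.
\end{lemma}

\begin{proof}
For $f\ne0$, the vectors $Sf$ with $S\in\mathfrak{so}_n$ fill the hyperplane $\{v:v\cdot f=0\}$. By the identity principle, $\phi$ takes two nonproportional values inside each edge $e$ of $\Gamma$, and the two corresponding hyperplanes span $\C^n$. Using bump functions at these two points, we see that $\int_eS\phi$ takes every value in $\C^n$ as $S$ ranges over the continuous maps $\Gamma\to\mathfrak{so}_n$ supported inside $e$. By the Bishop--Mergelyan theorem on $\Gamma\subset R$, the classes $[S\phi]$ with $S$ holomorphic on $R$ form a dense subspace of $H$, hence all of $H$. If $[S\phi]\in H^G$, then averaging $S$ does not change this class. Let $\Sscr$ be spanned by equivariant preimages of a basis of $H^G$.
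\end{proof}

We shall combine this lemma with a standard consequence of the inverse function theorem.
\begin{enumerate}
\item[(P)] If holomorphic maps $P_N:\Sscr\to H^G$ converge locally uniformly to a map $P$ with $dP_0$ invertible, then for large $N$ there are $S_N\in\Sscr$ with $S_N\to0$ and $P_N(S_N)=P(0)$.
\end{enumerate}

\subsection{The initial immersion}
The next result is a special case of a theorem of Forstneri\v c \cite{F24}, with the hypothesis as corrected in \cite[Theorem 1.1]{AF26}. We include a direct proof so that the paper does not depend on Oka theory. Only the statement is used later.

\begin{proposition}\label{prop:exist}
If $(*)$ holds, then $\Fscr$ is nonempty. In fact, every equivariant homomorphism $\xi:H_1(X,\Z)\to\R^n$ is the flux of an element of $\Fscr$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a meromorphic null map.}
Let $V$ be the space of equivariant meromorphic maps $\wX\to\C^n$. By the Riemann--Roch theorem and averaging, elements of $V$ can be given arbitrary equivariant finite jets along finitely many orbits. Prescribing values at one point with trivial stabiliser shows that $V$ has dimension at least $n$ over the function field of the compact curve $\wX/G$. By Tsen's theorem \cite[Sect.~6.2]{GS}, every quadratic form in at least three variables over such a field has a nontrivial zero. So there is $f\in V\setminus\{0\}$ with $f\cdot f=0$. Choose $n$ points in distinct free orbits at which $f$ is finite and nonzero, and $w\in V$ with generic values there. After replacing $f$ by $\sigma_wf$, Lemma \ref{lem:reflect} lets us assume that the values of $f$ span $\C^n$.

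\textbf{Step 2: a full null form.}
Let $x\in X$ have a stabiliser of order $k>1$. In a suitable coordinate $z$ centred at $x$, a generator $g$ of $G_x$ acts by $z\mapsto\kappa z$ with $\kappa=e^{2\pi i/k}$. The embedding in $(*)$ is $\Re(\ell\,dz)$ for some $\ell\in\bA\setminus\{0\}$ with $g\ell=\kappa\ell$. The germ $z\ell$ is $G_x$-equivariant, and
\[
\sigma_{z\ell}f=-2z^2(\ell\cdot f)\,\ell\not\equiv0 .
\]
If $w\in V$ agrees with $z\ell$ to sufficiently high order, the leading Laurent coefficient of $\omega=(\sigma_wf)\,d\zeta$ at $x$ is therefore a multiple of $\ell$. Let $m$ be the order of $\omega$ at $x$. Comparing leading terms in $g^*\omega=g\omega$ gives $\kappa^{m+1}=\kappa$, so $k$ divides $m$.

Choose $w$ in this way along each of the finitely many nonfree orbits in $X$, and again generic at $n$ further points. Then the values of $\omega$ span $\C^n$, and its divisor on $R$ is pulled back from the open Riemann surface $R/G$. By the Weierstrass theorem \cite[Sect.~26]{For}, every divisor on $R/G$ is principal. Dividing $\omega$ by an invariant meromorphic function thus gives a full null form $\phi$.

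\textbf{Step 3: the periods.}
Let $\tau$ be the arc length parameter on $T$. Choose entire functions $h_N$ with $|h_N-iN\tau|<1/N$ on $T$, and put $\mu_N=\exp(h_N\circ\zeta)$. With $\Sscr$ as in Lemma \ref{lem:periods}, consider the classes of the null forms $\mu_Ne^{S/\mu_N}\phi$:
\[
[\mu_Ne^{S/\mu_N}\phi]=[S\phi]+\sum_{j\ge0,\ j\ne1}\frac1{j!}\,[\mu_N^{1-j}S^j\phi],\qquad S\in\Sscr .
\]
On $\Gamma$ the functions $\mu_N^{\pm1}$ are uniformly bounded. For fixed $j\neq1$ we have $\mu_N^{1-j}=e^{i(1-j)N\tau}+o(1)$ there, so the $j$-th term tends to zero by the Riemann--Lebesgue lemma on each edge. Hence the left side converges to $[S\phi]$, locally uniformly in $S$. Subtracting $i\xi/N$ and applying (P), we find $S_N\to0$ such that $N\mu_Ne^{S_N/\mu_N}\phi$ has class $i\xi$. For large $N$ this form is full, since $e^{S_N/\mu_N}\to I$ on $\Gamma$. Its real part is exact and integrates to the required immersion.
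\end{proof}

\section{The main tool}\label{sec:tool}

Fix $x_0\in X$. For $F\in\Fscr$, let $\rad(F)$ be the infimum of the lengths of $F\circ\gamma$ over all paths $\gamma$ from $x_0$ to $bX$. A \emph{cut} is an invariant open subset of $bX$ which meets every component of $bX$. Preimages of small arcs in $bX/G$ provide any finite number of cuts with disjoint closures.

\begin{theorem}\label{th:deform}
Let $F\in\Fscr$, let $p:bX\to\C^n$ be continuous and equivariant, let $\rho:bX\to[0,\infty)$ be continuous and invariant, let $B$ be a cut, and let $\epsilon>0$. Then there are a continuous equivariant map $a:\oX\to\C^n$ and, for all large $N$, nondegenerate maps $F_N\in\Fscr$ with the same flux as $F$, such that
\begin{enumerate}[\rm (i)]
\item $a\in\bA$ and $\rho<|a|/\sqrt2<\rho+\epsilon$ on $bX$;
\item $|a\cdot p|<\epsilon$ on $bX\setminus B$;
\item $F_N-F-\Re(a\zeta^{2N})\to0$ uniformly on $\oX$;
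\item $\liminf_{N\to\infty}\rad(F_N)\ge\rad(F)+\frac12\min\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\phi=2\partial F=f\,d\zeta/\zeta$. The equivariant map $f$ is meromorphic on $X$, and it is continuous with values in $\bA\setminus\{0\}$ near $bX$.

\textbf{Step 1: a normal field $c$.}
For $x\in bX$, the set $\{v\in\C^n:v\cdot f(x)=0,\ v\cdot v\ne0\}$ contains the unit normals of $F$ at $x$. It is connected, being the complement of a complex hypersurface in a vector space. These sets form a locally trivial bundle over the circles $bX/G$, so there is a continuous equivariant section $c_0$ on $bX$. Approximate $\bar f/|f|^2$ and $c_0$ on $bX$ by equivariant meromorphic maps $u$ and $v$, respectively, and set
\[
c=(u\cdot f)v-(v\cdot f)u,\qquad q=c\cdot c .
\]
Then $c\cdot f=0$ identically. On $bX$ the map $c$ is close to $c_0$, so $q$ has no zeros there.

\textbf{Step 2: a direction $w$.}
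A continuous complex function on a union of circles can be approximated by functions without zeros. After adding a small invariant multiple of $\bar f$ to $p$, we may therefore assume that $p\cdot f\ne0$ on $bX$. This is harmless for (ii), because (i) bounds $a$.

A continuous complex function on an arc has a continuous square root: choose a branch on each interval where it does not vanish. Since $(bX\setminus B)/G$ lies in finitely many disjoint closed arcs, there is a continuous invariant function $\lambda$ on $bX$ with $\lambda^2q=p\cdot p$ on $bX\setminus B$. The map $w=p+\lambda c$ satisfies $w\cdot f=p\cdot f\ne0$ and
\[
p\cdot\sigma_wf=(p\cdot f)(w\cdot w-2w\cdot p)=(p\cdot f)(\lambda^2q-p\cdot p).
\]
This vanishes on $bX\setminus B$. Put
\begin{equation}\label{eq:ab}
a=\frac{\sigma_wf}{q},\qquad \beta=\frac2q\bigl((c\cdot w)\phi-(w\cdot\phi)c\bigr).
\end{equation}
By Lemma \ref{lem:reflect}(a), $a$ is null and nowhere zero on $bX$. Multiplying $w$ by a positive invariant function, we arrange that $|a|/\sqrt2=\rho+\epsilon/2$. Now (i), (ii) and $w\cdot f\ne0$ hold on $bX$, and these are open conditions on $w$.

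We keep the definitions \eqref{eq:ab} and make three changes of $w$ which preserve these conditions. First, by Lemma \ref{lem:reflect}(b), a small equivariant perturbation makes $a(x_1),\dots,a(x_n)$ a basis of $\C^n$ for some points $x_i\in bX$ in distinct orbits. Second, we replace $w$ by a close equivariant meromorphic approximant. Then $a$ and $\beta$ are meromorphic on $X$ with finitely many poles. Third, we multiply $w$ by $\Theta\circ\zeta$, where $\Theta$ is a finite Blaschke product vanishing to high order at the $\zeta$-images of these poles. This multiplies $a$ by $(\Theta\circ\zeta)^2$ and $\beta$ by $\Theta\circ\zeta$, factors of modulus one on $bX$. Afterwards $a$ and $\beta$ are holomorphic on $X$ and continuous on $\oX$.

\textbf{Step 3: the deformation.}
Put $t=\sqrt{2N}\,\zeta^N$. Expanding and using $c\cdot\phi=0$, we get
\begin{equation}\label{eq:psi}
\psi_N:=\frac1q\,\sigma_{c+tw}\,\phi=\phi+\sqrt{2N}\,\zeta^N\beta+a\,d(\zeta^{2N}).
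\end{equation}
This form is equivariant, continuous on $\oX$ and holomorphic on $X$. By Lemma \ref{lem:reflect}(a) it takes values in $\bA$, and $\phi\cdot\psi_N=-2t^2(w\cdot\phi)^2/q$. The last expression has no zeros in a neighbourhood of $bX$ independent of $N$. Outside this neighbourhood $\psi_N\to\phi$ uniformly. Hence $\psi_N$ is a null form for large $N$.

Let $\Sscr$ be given by Lemma \ref{lem:periods} for $\phi$. Since $\psi_N\to\phi$ on $\Gamma$, the maps $P_N(S)=[e^S\psi_N]$ converge locally uniformly to $P(S)=[e^S\phi]$. By (P) there are $S_N\to0$ such that the null form $\phi_N=e^{S_N}\psi_N$ has the same periods as $\phi$. Measure forms in a fixed Riemannian metric on $\oX$. Since $e^{S_N}\to I$ uniformly on $\oX$, formula \eqref{eq:psi} gives
\begin{equation}\label{eq:key}
\bigl|\phi_N-\phi-a\,d(\zeta^{2N})\bigr|\le\delta_N\,(1+N|\zeta|^N)\quad\text{on }\oX,
\end{equation}
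with constants $\delta_N\to0$.

\textbf{Step 4: the position.}
Choose smooth maps $a_N$ which converge to $a$ uniformly on $\oX$, so slowly that $\max|da_N|=o(N)$. Then \eqref{eq:key} remains true, with other constants $\delta_N\to0$, when $a\,d(\zeta^{2N})$ is replaced by $d(a_N\zeta^{2N})$. Every point of $\oX$ can be reached from $x_0$ by a path of bounded length which first stays in a fixed compact subset of $X$ and then follows a curve $\arg\zeta=\mathrm{const}$ in a collar of $bX$. The integral of $1+N|\zeta|^N$ along these paths is bounded independently of $N$ and of the endpoint. Hence the primitive $\Psi_N$ of the exact form $\phi_N-\phi$ with $\Psi_N(x_0)=0$ satisfies
\begin{equation}\label{eq:Psi}
\Psi_N-a\zeta^{2N}\to0\quad\text{uniformly on }\oX .
\end{equation}
Averaging changes $\Psi_N$ by the constant $|G|^{-1}\sum_gg^{-1}\Psi_N(gx_0)$, which tends to zero. So we may take $\Psi_N$ to be equivariant. Then $F_N=F+\Re\Psi_N$ is an equivariant conformal minimal immersion of class $\Cscr^1(\oX)$ with $2\partial F_N=\phi_N$. It has the flux of $F$ and satisfies (iii).

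\textbf{Step 5: the metric.}
The collars $\Omega_N=\{\frac12\le|\zeta|^{2N}\le1\}$ shrink to $bX$, and on them $|d(\zeta^{2N})|$ is at least a fixed positive multiple of $N$. By \eqref{eq:key},
\[
\phi_N=(a+o(1))\,d(\zeta^{2N})\quad\text{uniformly on }\Omega_N .
\]
Evaluating at $x_1,\dots,x_n$ shows that $\phi_N$ is full for large $N$, so $F_N$ is nondegenerate and lies in $\Fscr$. Moreover, \eqref{eq:norm} and (i) give
\[
|dF_N(\nu)|\ge(\min\rho)\,|d(\zeta^{2N})(\nu)|
\]
for all tangent vectors $\nu$ over $\Omega_N$, once $N$ is large. Every path crossing $\Omega_N$ thus has $F_N$-length at least $\frac12\min\rho$.

Fix $r<1$ close to $1$. A path from $x_0$ to $bX$ has $F$-length at least $\rad(F)-C(1-r)$ before it first reaches $\{|\zeta|=r\}$, where $C$ depends only on $F$. On $\{|\zeta|\le r\}$ we have $|\phi_N|/|\phi|\to1$ uniformly, and for large $N$ the path must afterwards cross $\Omega_N$. Hence
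\[
\liminf\rad(F_N)\ge\rad(F)-C(1-r)+\tfrac12\min\rho .
\]
Letting $r\to1$ proves (iv).
\end{proof}

\begin{remark}\label{rem:B}
The cut cannot be omitted. Let $G=\Z/2\Z$ act by $z\mapsto-z$ on the disc and by $-I$ on $\R^3$, and let $p$ be real and nowhere zero. If a nowhere zero equivariant null field $a$ were nearly orthogonal to $p$ on the whole circle, then $\det(\Re a,\Im a,p)$ would be an odd real function without zeros. In both lemmas below we overcome this by using different cuts in different steps.
\end{remark}

\section{Main lemmas}\label{sec:lemmas}

We apply Theorem \ref{th:deform} with real $p$. By \eqref{eq:norm} and (i)--(iii), $F_N\to F$ uniformly on compact subsets of $X$, and for large $N$
\begin{equation}\label{eq:step}
\rho<|F_N-F|<\rho+\epsilon\ \text{ on }bX,\qquad |(F_N-F)\cdot p|<\epsilon\ \text{ on }bX\setminus B .
\end{equation}

\subsection{The properness lemma}

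\begin{lemma}\label{lem:proper}
Let $F\in\Fscr$ satisfy $|F|<s$ on $bX$, let $K\subset X$ be compact, and let $\epsilon>0$. Then there is $\wt F\in\Fscr$ with the same flux such that
\begin{enumerate}[\rm (a)]
\item $s-\epsilon<|\wt F|<s+\epsilon$ on $bX$;
\item $|\wt F|>|F|-\epsilon$ on $\oX$;
\item $|\wt F-F|<2\max_{bX}\sqrt{s^2-|F|^2}+\epsilon$ on $\oX$;
\item $|\wt F-F|<\epsilon$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F'\in\Fscr$, that $\rho$ vanishes on a cut $B$, and that $\delta>0$. Apply Theorem \ref{th:deform} to $F'$ with $p=F'$ and a very small tolerance. Then $a\cdot F'$ is as small as we wish on all of $bX$: on $B$ by (i), and elsewhere by (ii). As $\zeta^{2N}\to0$ on compact subsets of $X$, (iii) shows that for large $N$ the new map $F''$ makes $(F''-F')\cdot F'$ as small as we wish on all of $\oX$. From
\[
|F''|^2=|F'|^2+2(F''-F')\cdot F'+|F''-F'|^2,
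\]
together with \eqref{eq:step} and the maximum principle, we obtain
\begin{gather*}
\bigl||F''|^2-|F'|^2-\rho^2\bigr|<\delta\ \text{ on }bX,\qquad |F''-F'|<\delta\ \text{ on }K,\\
|F''|^2>|F'|^2-\delta\quad\text{and}\quad|F''-F'|<\max\rho+\delta\ \text{ on }\oX .
\end{gather*}
Now choose a continuous invariant function $\chi:bX\to[0,1]$ which equals $0$ on one cut and $1$ on another. Starting from $F$, perform the above step twice, first with $\rho^2=\chi(s^2-|F|^2)$ and then with $\rho^2=(1-\chi)(s^2-|F|^2)$. The two values of $\rho^2$ add up to $s^2-|F|^2$, so (a)--(d) hold when $\delta$ is small.
\end{proof}

\subsection{The completeness lemma}

\begin{lemma}\label{lem:complete}
Given $F\in\Fscr$ and $\epsilon,L>0$, there is a nondegenerate $\wt F\in\Fscr$ with the same flux such that $|\wt F-F|<\epsilon$ on $\oX$ and $\rad(\wt F)>L$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/(3+\sqrt{6m})$, where the integer $m$ is so large that $m\eta/3>L$. Choose pairwise disjoint cuts $B_1,\dots,B_m$, and let $F^0=F$. For $k=1,\dots,m$ apply Theorem \ref{th:deform} to $F^{k-1}$ with $p=F^{k-1}-F$, $\rho=\eta$, $B=B_k$, and tolerance $\min\{\eta,\eta^2\}$. By (iv) and \eqref{eq:step} we obtain a nondegenerate $F^k\in\Fscr$ with $\rad(F^k)>\rad(F^{k-1})+\eta/3$ and
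\[
|F^k-F^{k-1}|<2\eta\ \text{ on }bX,\qquad |(F^k-F^{k-1})\cdot(F^{k-1}-F)|<\eta^2\ \text{ on }bX\setminus B_k .
\]
In particular $\rad(F^m)>L$.

Fix $x\in bX$ and put $e_k=|F^k(x)-F(x)|$. Then $e_k^2\le e_{k-1}^2+6\eta^2$ unless $x\in B_k$. The exception occurs for at most one $k$, and in that case $e_k\le e_{k-1}+2\eta$. Since $e_0=0$, it follows that $e_m\le(2+\sqrt{6m})\eta<\epsilon$. By the maximum principle, $\wt F=F^m$ satisfies the lemma.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

All three theorems follow from the same limiting procedure. We start from some $F_0\in\Fscr$, a number $\epsilon_0>0$, and $K_0=\varnothing$. For $j\ge1$ we shall choose a nondegenerate $F_j\in\Fscr$ with
\begin{equation}\label{eq:rec}
\rad(F_j)>j,\qquad |F_j-F_{j-1}|<\epsilon_{j-1}\ \text{ on }K_{j-1}.
\end{equation}
Once $F_j$ is chosen, pick $r_j\in(1-1/j,1)$ with $r_j>|\zeta(x_0)|$ such that the $F_j$-distance from $x_0$ to $\{|\zeta|=r_j\}$ exceeds $j$. Let $K_j\subset X$ be a compact neighbourhood of $K_{j-1}\cup\{|\zeta|\le r_j\}$. By interior gradient estimates there is $\epsilon_j\in(0,\epsilon_{j-1}/2)$ with the following property. Every harmonic map $X\to\R^n$ within $2\epsilon_j$ of $F_j$ on $K_j$ is nondegenerate, is an immersion on $\{|\zeta|\le r_j\}$, and gives length greater than $j$ to each path from $x_0$ to $\{|\zeta|=r_j\}$.

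By \eqref{eq:rec}, the sequence $F_j$ converges locally uniformly on $X$ to an equivariant conformal harmonic map $F$ with $|F-F_j|\le2\epsilon_j$ on $K_j$ for every $j$. Hence $F$ is a complete nondegenerate conformal minimal immersion. It remains to choose the maps $F_j$.

\begin{proof}[Proof of Theorem \ref{th:complete}]
Let $F_0$ be the given immersion, or one provided by Proposition \ref{prop:exist}. Lemma \ref{lem:complete} gives $F_j$ satisfying \eqref{eq:rec} with $|F_j-F_{j-1}|<\epsilon_{j-1}$ on all of $\oX$. The sequence then converges uniformly on $\oX$. Its limit is continuous and lies within $2\epsilon_0$ of $F_0$, and $\epsilon_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:proper} and \ref{th:ball}]
For $j\ge0$ put $s_j=j$ in the case of Theorem \ref{th:proper}, and $s_j=1-4^{-j}$ in the case of Theorem \ref{th:ball}. By Proposition \ref{prop:exist} and a dilation, there is $F_0\in\Fscr$ with $|F_0|<s_1$. Suppose that $s_{j-1}\le|F_{j-1}|<s_j$ on $bX$. Apply Lemma \ref{lem:proper} to $F_{j-1}$ with $s=(s_j+s_{j+1})/2$ and $K=K_{j-1}$, and then apply Lemma \ref{lem:complete}, both with a small $\epsilon$. This gives a nondegenerate $F_j\in\Fscr$ which satisfies \eqref{eq:rec} and
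\begin{align}
&s_j\le|F_j|<s_{j+1}&&\text{on }bX,\label{eq:1}\\
&|F_j|>|F_{j-1}|-\epsilon_{j-1}&&\text{on }\oX,\label{eq:2}\\
&|F_j-F_{j-1}|<2\sqrt{s_{j+1}^2-s_{j-1}^2}+\epsilon_{j-1}&&\text{on }\oX.\label{eq:3}
\end{align}

Let $s_j=j$. By \eqref{eq:2} we have $|F|\ge|F_j|-2\epsilon_0$ on $X$. So \eqref{eq:1} gives $\liminf_{x\to bX}|F(x)|\ge j-2\epsilon_0$ for every $j$, and $F:X\to\R^n$ is proper.

Let $s_j=1-4^{-j}$. The bounds in \eqref{eq:3} are summable, so $F_j$ converges uniformly on $\oX$. The limit is continuous, and $|F|=1$ on $bX$ by \eqref{eq:1}. By the maximum principle $|F|<1$ on $X$. Hence $F:X\to\B$ is proper.
\end{proof}

\begin{remark}\label{rem:flux}
The limit has the same flux as $F_0$. By Proposition \ref{prop:exist}, any equivariant flux can therefore be prescribed in Theorems \ref{th:proper} and \ref{th:complete}; no dilation is needed in the former if one takes $s_j=jM$ with $M>\max|F_0|$. In Theorem \ref{th:ball} we obtain a positive multiple of any equivariant flux. Some restriction is necessary here, because gradient estimates bound the flux of a harmonic map $X\to\B$ along each fixed cycle.
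\end{remark}

\begin{remark}\label{rem:null}
The same proof gives the results on null curves in \cite[Theorem 1.11]{AF26}. A finite subgroup of $O(n,\C)$ is conjugate in $O(n,\C)$ to a subgroup of $O(n,\R)$, and the hypothesis on stabilisers then becomes $(*)$. Taking $\xi=0$ in Proposition \ref{prop:exist} gives an equivariant null curve $Z:\oX\to\C^n$. Theorem \ref{th:deform} preserves the complex periods, and by \eqref{eq:Psi} it deforms $Z$ to $Z+a\zeta^{2N}+o(1)$. In Section \ref{sec:lemmas} one replaces each $p$ by its complex conjugate, which Theorem \ref{th:deform} allows, and each $\rho$ by $\rho/\sqrt2$.
\end{remark}

\end{document}
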